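\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{Def}{Definition}[section]
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\begin{center}
{\Large \textbf{On integrability of the equations for singular pairs of compatible flat metrics}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\section{Introduction. Basic definitions}

This paper is concerned with the local description of pairs of compatible flat metrics in $N$ components whose eigenvalues are allowed to coincide. For distinct eigenvalues, Mokhov \cite{M1} derived a reduction of the Lam\'e equations that describes such pairs, and constructed its solutions by the dressing method. We dispense with diagonal coordinates and use a Riemann--Hilbert form of the dressing method, in which the initial data are evaluated at a point depending on the spectral parameter. The results are as follows.

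\begin{itemize}
\item All analytic pairs with one Jordan block for each eigenvalue are obtained from $N^2$ arbitrary functions of one variable by solving linear equations. This includes the points where eigenvalues collide (Theorem \ref{t1}).
\item For analytic pairs subject to no condition at all, the same method lowers the number of independent variables from $N$ to the largest geometric multiplicity $m$ of an eigenvalue (Theorem \ref{t2}).
\item Every smooth pair is a nonlinear superposition of independent pieces, one for each eigenvalue (Theorem \ref{t3}). For Riemannian metrics, near generic points, these pieces are curves and certain submanifolds with flat normal bundle (Theorem \ref{t4}). In particular, the method yields \emph{all} smooth nonsingular pairs with real eigenvalues.
\item Functions of one variable cannot describe all pairs: for each $2\le m\le N-2$, arbitrary functions of $m$ variables occur (Proposition \ref{p1}).
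\end{itemize}

For $m\ge2$ we do not solve the remaining equations in $m$ variables. As Proposition \ref{p1} shows, they contain the theory of all submanifolds with flat normal bundle.

We work with contravariant metrics $g^{ij}$ and write $\Gamma^{ij}_k=g^{is}\Gamma^j_{sk}$ for the coefficients of the Levi--Civita connection.

\begin{Def}[\cite{D}]
Flat metrics $g_1^{ij}$ and $g_2^{ij}$ are compatible, or form a flat pencil, if each nondegenerate combination $\la_1g_1^{ij}+\la_2g_2^{ij}$ with constant coefficients is flat and has the connection coefficients $\la_1\Gamma^{ij}_{1,k}+\la_2\Gamma^{ij}_{2,k}$.
\end{Def}

The affinor of the pair is $L^i_j=g_1^{is}g_{2,sj}$. Since $g_1$ may be replaced by $g_1+cg_2$, we allow $L$ to have the eigenvalue zero.

\begin{Def}[cf. \cite{M1}, \cite{BKM3}]
A pair is nonsingular at a point if the eigenvalues of $L$ at this point are distinct, and singular otherwise. An operator $L$ is regular if it has a cyclic vector, that is, a vector $e$ such that $e,Le,\dots,L^{N-1}e$ form a basis.
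\end{Def}

An operator is regular precisely when each eigenvalue, real or complex, has one Jordan block. Among all matrices, those with a multiple eigenvalue have codimension one, and those that are not regular have codimension three.

Throughout, $x\in V=\R^N$ are flat coordinates of $g_2$, so that $g_2=\eta$ is constant, of any signature. We denote by $\langle\,,\rangle$ the corresponding scalar product on $V$ and by $A^*$ the adjoint of an operator $A$. Both are extended to complex vectors \emph{without} complex conjugation. The operator $X\mapsto\langle b,X\rangle a$ is denoted by $a\otimes b$.

\section{Flat pencils of metrics (a brief survey)}

Flat metrics define the Poisson brackets of hydrodynamic type of Dubrovin and Novikov \cite{DN}, and flat pencils correspond to compatible pairs of such brackets. In flat coordinates of $g_2$, Dubrovin's criterion of compatibility reads as follows. For a map $h$ from a domain in $V$ to $V$, let $Q=(\pa h^i/\pa x^j)$, and for $a\in V$ let $H_a$ be the Hessian of $\langle a,h\rangle$, regarded as a self-adjoint operator.

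\begin{teo}[Dubrovin {\cite[Appendix D]{D}}, see also \cite{M1}]\label{dub}
The metrics $g_1$ and $\eta$ form a flat pencil if and only if locally there is a map $h$ such that
\begin{equation}\label{comm}
L=Q+Q^*,\qquad [L,H_a]=0,\qquad [H_a,H_b]=0\qquad\text{for all } a,b\in V.
\end{equation}
\end{teo}

The affinor of a flat pencil has zero Nijenhuis torsion \cite{F}, \cite{M2}. If the eigenvalues are real and distinct, both metrics are therefore diagonal in suitable coordinates. The main theorem of \cite{M1} describes this case by the Lam\'e equations together with $N(N-1)/2$ additional equations. Zakharov's method of differential reductions \cite{Z} is shown there to produce solutions of this system. Whether it produces all of them is not discussed in \cite{M1}.

Ferapontov \cite{F} found a Lax pair for the system and showed that the rotation coefficients depend on $N(N-1)$ functions of one variable. Dubrovin, Liu and Zhang \cite[Appendix]{DLZ} deduced that semisimple pencils depend on $N^2$ such functions. These results, and their extensions to nonlocal brackets, are surveyed in \cite{M3}. All of them assume distinct eigenvalues.

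For singular pairs, the descriptions known to us concern two components (see \cite{M2}) or special classes. Among these are the regular Frobenius manifolds \cite{DH}, \cite{LP} and the pencils arising from geodesically equivalent metrics \cite{BKM2}. The linear problem with a spectral parameter is available without diagonalizability. It is the system for the flat coordinates of $g_1-\la g_2$, see \cite{F} and, in a more general setting, \cite{LW}.

The affinors alone are much better understood. Bolsinov, Konyaev and Matveev showed that a Nijenhuis operator splits locally according to its eigenvalues \cite{BKM1}, and they described the regular ones.

\begin{teo}[{\cite[Theorem 1.1 and its proof]{BKM3}}]\label{bkm}
A regular analytic Nijenhuis operator admits local coordinates $\tau^1,\dots,\tau^N$ with $L\pa_k=\pa_{k+1}$ for $k<N$. In any such coordinates, the coefficients of $\det(\la-L)=\la^N-f_1\la^{N-1}-\dots-f_N$ satisfy
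\begin{equation}\label{comp}
\pa_{k+1}f_i=f_i\,\pa_kf_1+\pa_kf_{i+1},\qquad k<N,\quad f_{N+1}=0.
\end{equation}
\end{teo}

They solve (\ref{comp}) by substituting a polynomial in $L$ for the argument of the initial data \cite[Theorem 1.2]{BKM3}. Our substitution (\ref{subst}) is a counterpart of this device for the linear problem.

We use three other known ideas. Dressing by a Riemann--Hilbert problem is due to Zakharov and Shabat \cite{ZS}. Taking the jump matrix from solutions of the linear problem along initial curves goes back to Krichever's analogue of the d'Alembert formula \cite{K}. A generation condition like the one in Theorem \ref{t2} appears in the unfolding theorem of Hertling and Manin \cite{HM}.

\section{Equations for arbitrary pairs of compatible flat metrics}

Fix a self-adjoint operator $L_0$. From now on, a \emph{pencil} is a germ at $0\in V$ of a flat pencil with $g_2=\eta$ and $L(0)=L_0$. The map $h$ in Theorem \ref{dub} is unique up to a Killing field of $\eta$, so $Q$ is unique up to a constant skew-adjoint operator. We normalize it by $Q(0)=L_0/2$ and identify the pencil with $Q$.

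Let $D\subset\mathbb C$ be a finite union of open discs with disjoint closures, symmetric about the real axis and containing the spectrum of $L_0$. One large disc will do until Section \ref{s5}. Put
\[
C=\pa D,\qquad \Res f=\frac1{2\pi i}\oint_Cf(\la)\,d\la,\qquad R=(\la-L)^{-1}.
\]

\begin{teo}\label{t1}
Let $L_0$ be regular, with a cyclic vector $e$. For every germ $q(t)$ of a real analytic $N\times N$ matrix function with $q(0)=L_0/2$, there is exactly one analytic pencil such that $Q(te)=q(t)$. It is found as follows. Solve the linear ordinary differential equations
\begin{equation}\label{ode}
w_t=w\,q_t\,(\la-q-q^*)^{-1},\qquad v_t=we,\qquad w(0,\la)=I,\quad v(0,\la)=0.
\end{equation}
For small $\tau\in\R^N$ and $\la\in C$, put
\begin{equation}\label{subst}
t=\tau^1+\tau^2\la+\dots+\tau^N\la^{N-1},\qquad J=w(t,\la),\qquad F=v(t,\la).
\end{equation}
Solve the linear integral equation
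\begin{equation}\label{int}
K(\mu)=\frac1{2\pi i}\oint_C\frac{(I+K(\la))(J(\la)-I)}{\la-\mu}\,d\la,\qquad \mu\notin\overline D,
\end{equation}
in which $K(\la)$ is the boundary value from outside $D$. Then the pencil is given in parametric form by
\begin{equation}\label{sol}
Q=\tfrac12L_0-\Res K,\qquad x=\Res\bigl[(\la-Q-Q^*)^{-1}(I+K)F\bigr].
\end{equation}
\end{teo}

Nothing is assumed here about the Jordan type of $L$ at nearby points. Equation (\ref{int}) is solved by a convergent Neumann series.

Theorem \ref{t1} is a case of a statement about all pencils. Consider germs of maps $Q:M\to\End V$, $x:M\to V$ at a point $o$ of a manifold $M$ of any dimension, with $Q(o)=L_0/2$, $x(o)=0$. Put $L=Q+Q^*$. Our basic system is
\begin{equation}\label{E}
dQ\,R\wedge dx=0,\qquad dQ\,R\wedge dQ^*=0\qquad\text{for all }\la.
\end{equation}
Equivalently, these equations hold with $R$ replaced by each of $I,L,\dots,L^{N-1}$. The system is preserved under restriction to submanifolds, and it is empty if $\dim M=1$.

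Call a linear subspace $S\subset V$ \emph{generating} if $S+L_0S+\dots+L_0^{N-1}S=V$. By the rational canonical form, the least dimension of a generating subspace is the largest geometric multiplicity $m$ of an eigenvalue of $L_0$.

\begin{teo}\label{t2}
Let $L_0$ be an arbitrary self-adjoint operator and $S\subset V$ a linear subspace.

{\rm(a)} If $S$ is generating, the restriction $Q\mapsto q=Q|_S$ is a bijection from the set of analytic pencils onto the set of analytic germs $q:S\to\End V$ that solve (\ref{E}) together with the inclusion $S\to V$. The inverse map is given by (\ref{int}), (\ref{sol}), with $J$ and $F$ as in (\ref{subst2}) below.

{\rm(b)} If $S$ is not generating, the restriction is not injective.
\end{teo}

In this section we derive system (\ref{E}) and its linear problem, and we prove the injectivity in (a) and part (b). Existence is proved in Section \ref{s4}.

\begin{lem}\label{l1}
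Let $M$ be a neighbourhood of $0$ in $V$ and $x$ the identity map. Then $Q$ solves (\ref{E}) if and only if it is a pencil. In this case
\begin{equation}\label{mod}
(\pa_XQ^*)a=H_aX,\qquad (\pa_XQ)R=\pa_{RX}Q,\qquad (\pa_XQ)L^k=\pa_{L^kX}Q .
\end{equation}
\end{lem}

\begin{proof}
The equation $dQ\wedge dx=0$ says that $Q$ is the Jacobi matrix of a map $h$. Then $\langle a,(\pa_XQ)Y\rangle=\langle H_aX,Y\rangle$, which is the first identity in (\ref{mod}). Hence
\begin{align*}
\langle a,(dQ\,L^k\wedge dx)(X,Y)\rangle&=\langle[L^k,H_a]X,Y\rangle,\\
\langle a,(dQ\,L^k\wedge dQ^*)(X,Y)\,b\rangle&=\langle(H_bL^kH_a-H_aL^kH_b)X,Y\rangle .
\end{align*}
These expressions vanish for all $k\ge0$ exactly when (\ref{comm}) holds. Finally, $(\pa_XQ)RY=(\pa_YQ)RX=(\pa_{RX}Q)Y$, and the same is true with $L^k$ in place of $R$.
\end{proof}

\begin{lem}\label{l2}
System (\ref{E}) is the compatibility condition of the linear problem
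\begin{equation}\label{lax}
dW=W\,dQ\,R,\qquad dp=W\,dx,\qquad W(o)=I,\quad p(o)=0 .
\end{equation}
Near $o$, the wave functions $W$, $W^{-1}$, $p$ are holomorphic in $\la$ in a neighbourhood of the complement of $D$, including $\infty$, and
\begin{gather}
W=I+\la^{-1}(Q-\tfrac12L_0)+O(\la^{-2}),\qquad x=\Res(RW^{-1}p),\label{asym}\\
W(\la-L)W^*=\la-L_0.\label{iso}
\end{gather}
\end{lem}

\begin{proof}
Since $dR=R(dQ+dQ^*)R$, differentiation of (\ref{lax}) gives
\[
d(W\,dQ\,R)=-W\,dQ\,R\wedge dQ^*R,\qquad d(W\,dx)=W\,dQ\,R\wedge dx .
\]
This proves the first assertion. The spectrum of $L$ stays in a compact subset of $D$, which gives the holomorphy. Expanding (\ref{lax}) at infinity, we get the formula for $W$ and $p=x+O(\la^{-1})$, hence (\ref{asym}). The differential of the left-hand side of (\ref{iso}) is $W(dQ-dL+dQ^*)W^*=0$.
\end{proof}

\begin{proof}[Proof of injectivity in Theorem \ref{t2}(a)]
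Let $e_1,\dots,e_n$ be a basis of $S$. Complete it to a basis of $V$ of the form
\begin{equation}\label{basis}
L_0^{a_k}e_{b_k},\quad k=1,\dots,N,\qquad\text{where } a_k=0,\ b_k=k\ \text{ for } k\le n .
\end{equation}
The vectors $L^{a_k}e_{b_k}$ remain a basis near $0$. So any constant vector is $Y=\sum c_k(Q)L^{a_k}e_{b_k}$, with coefficients analytic in $Q$. By (\ref{mod}),
\[
\pa_YQ=\sum_kc_k(Q)\,(\pa_{e_{b_k}}Q)\,L^{a_k}.
\]
The right-hand side contains only derivatives along $S$. By induction on the number of transversal differentiations, $Q|_S$ determines the Taylor series of $Q$ at $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}(b)]
The orthogonal complement of $\sum_aL_0^aS$ is nonzero and $L_0$-invariant. Take an eigenvector $\xi$ in its complexification. Either $\xi$ can be chosen real, or $\xi$ and $\bar\xi$ have different eigenvalues and $\langle\xi,\bar\xi\rangle=0$. In both cases $L_0$, $\xi\otimes\xi$ and $\bar\xi\otimes\bar\xi$ commute. Therefore
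\[
h=\tfrac12L_0x+\operatorname{Re}\bigl(\langle\xi,x\rangle^2\xi\bigr)
\]
satisfies (\ref{comm}). This pencil is not constant, but its restriction to $S$ is that of the constant pencil $Q=L_0/2$.
\end{proof}

\section{Compatible flat metrics and the dressing method}\label{s4}

Let $\A$ be the Banach algebra of functions on $C$ that are H\"older with exponent $1/2$. We use the same letter for vector and matrix functions. Let $\A_+$ consist of the functions that extend holomorphically to $D$. Let $\A_-$ consist of those that extend holomorphically outside $D$ and vanish at infinity. By the Plemelj--Privalov theorem \cite{Mu}, $\A=\A_+\oplus\A_-$ with bounded projections $f\mapsto f_\pm$, and $f_-(\mu)=\Res\,[f(\la)/(\mu-\la)]$ outside $\overline D$.

Equation (\ref{int}) thus reads $K=-[(I+K)(J-I)]_-$. For $K\in\A_-$ it is equivalent to $(I+K)J\in\A_+$. If $J$ is close to $I$, it has a unique solution, which is small and depends analytically on $J$. Setting $W=(I+K)^{-1}$ and $U=(I+K)J$, we obtain
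\begin{equation}\label{fact}
J=WU,\qquad W^{\pm1}\in I+\A_-,\qquad U^{\pm1}\in\A_+ .
\end{equation}

\begin{lem}\label{l3}
Let a matrix $J\in\A$ and a vector $F\in\A$ depend smoothly (analytically) on a point $\tau$ of a manifold $M$, with $J(o)=I$ and $F(o)=0$. Suppose that they take conjugate values at conjugate $\la$, and that
\[
G=J^{-1}(\la-L_0)(J^*)^{-1},\qquad \alpha=J^{-1}dJ\,G,\qquad \beta=J^{-1}dF
\]
have values in $\A_+$, where $d$ is the differential in $\tau$. Then (\ref{int}) and (\ref{sol}) define near $o$ a real smooth (analytic) solution $(Q,x)$ of (\ref{E}). Moreover,
\begin{equation}\label{UGU}
\la-L=UGU^*,\qquad dx|_o=\Res\bigl[(\la-L_0)^{-1}\beta|_o\bigr].
\end{equation}
\end{lem}

\begin{proof}
By uniqueness, $K$ also takes conjugate values at conjugate $\la$, so $Q$ and $x$ are real. By (\ref{sol}), $W=I+\la^{-1}(Q-L_0/2)+O(\la^{-2})$. We use three times the following consequence of $\A_+\cap\A_-=0$: if an element of $\A_+$ differs from a polynomial by an element of $\A_-$, it equals this polynomial.

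First, (\ref{fact}) gives
\[
W^{-1}(\la-L_0)(W^*)^{-1}=UGU^*\in\A_+ .
\]
The left-hand side lies in $\la-L+\A_-$. Hence $UGU^*=\la-L$.

Second, differentiating (\ref{fact}) gives $W^{-1}dW=U\alpha G^{-1}U^{-1}-dU\,U^{-1}$. Multiply this on the right by $\la-L=UGU^*$. The left-hand side then lies in $dQ+\A_-$ and the right-hand side in $\A_+$. Hence
\begin{equation}\label{dQ}
W^{-1}dW\,(\la-L)=U\alpha U^*-dU\,G\,U^*=dQ .
\end{equation}
This is the first equation in (\ref{lax}). It implies $W^{-1}d\bigl(W(\la-L)\bigr)=-dQ^*$.

Third, let $y=RW^{-1}F$. By (\ref{sol}), $y_-=x/\la+O(\la^{-2})$. Define
\[
p=W(\la-L)y_-=F-W(\la-L)y_+ .
\]
The first expression shows that $p\in x+\A_-$, so $W^{-1}dp\in dx+\A_-$. The second shows that $W^{-1}dp\in\A_+$. Hence
\begin{equation}\label{dx}
W^{-1}dp=U\beta+dQ^*y_+-(\la-L)\,dy_+=dx .
\end{equation}

Thus $W$ and $p$ solve (\ref{lax}) for $\la\in C$. Consequently (\ref{E}) holds for $\la\in C$, and then for all $\la$, since it is rational in $\la$. The formula for $dx|_o$ follows from (\ref{sol}), because $F(o)=0$ and $K(o)=0$.
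\end{proof}

The next lemma identifies the solution obtained in this way.

\begin{lem}\label{l4}
Let $\widetilde Q,\widetilde x,\widetilde R,\widetilde W,\widetilde p$ be the values, at one point near the base point, of some solution of (\ref{E}), its resolvent and its wave functions. Suppose that $J$ is close to $I$ and
\[
\widetilde W^{-1}J\in\A_+,\qquad \widetilde R\,\widetilde W^{-1}(F-\widetilde p)\in\A_+ .
\]
Then (\ref{int}) and (\ref{sol}) give $Q=\widetilde Q$ and $x=\widetilde x$.
\end{lem}

\begin{proof}
The first condition says that $\widetilde W^{-1}-I$ solves (\ref{int}). So $W=\widetilde W$, and $Q=\widetilde Q$ by (\ref{asym}). The second condition gives $x=\Res(\widetilde R\widetilde W^{-1}\widetilde p)=\widetilde x$.
\end{proof}

\begin{proof}[Proof of existence in Theorems \ref{t2}(a) and \ref{t1}]
Let $q$ be an analytic solution on $S$, put $\ell=q+q^*$, and let $w(s,\la)$, $v(s,\la)$ be its wave functions. All of them extend holomorphically to small complex $s$, and (\ref{lax}), (\ref{iso}) remain valid there. With the notation (\ref{basis}), put
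\begin{equation}\label{subst2}
s(\tau,\la)=\sum_{k=1}^N\tau^k\la^{a_k}e_{b_k},\qquad J=w(s(\tau,\la),\la),\qquad F=v(s(\tau,\la),\la).
\end{equation}
For small $\tau$, the point $s(\tau,\la)$ is small for all $\la$ near $\overline D$. By (\ref{lax}) and (\ref{iso}),
\[
G=\la-\ell(s(\tau,\la)),\qquad \alpha=d\,q(s(\tau,\la)),\qquad \beta=d\,s(\tau,\la).
\]
These are holomorphic in $D$, so Lemma \ref{l3} gives an analytic solution $(Q,x)$ of (\ref{E}) near $0\in\R^N$.

By (\ref{UGU}), $\pa x/\pa\tau^k=L_0^{a_k}e_{b_k}$ at $\tau=0$. Thus $\tau\mapsto x$ is a local diffeomorphism, and $Q$, as a function of $x$, is a pencil by Lemma \ref{l1}.

If $\tau^{n+1}=\dots=\tau^N=0$, then $s$ does not depend on $\la$, and $J$, $F$ are the wave functions of $q$ at $s$. Lemma \ref{l4} gives $x=s$ and $Q=q(s)$. Hence $Q|_S=q$.

For $S=\R e$, system (\ref{E}) places no condition on $q$, and (\ref{lax}), (\ref{subst2}) become (\ref{ode}), (\ref{subst}). This is Theorem \ref{t1}.
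\end{proof}

Every collision of eigenvalues that is possible for a regular Nijenhuis operator does occur in a flat pencil.

\begin{cor}
Every regular analytic Nijenhuis operator is locally the affinor of a flat pencil.
\end{cor}

\begin{proof}
Take coordinates as in Theorem \ref{bkm}, and let $\chi_t(\la)$ be the characteristic polynomial at the point $(t,0,\dots,0)$. Multiplication by $\la$ in $\R[\la]/(\chi_t)$ is a regular operator with characteristic polynomial $\chi_t$. It is self-adjoint for the nondegenerate form $(a,b)\mapsto\Res(ab/\chi_t)$, where $C$ is a large circle. Choose a basis, analytic in $t$, in which this form is constant. Let $2q(t)$ be the matrix of the operator in this basis, and apply Theorem \ref{t1}.

Since $\Res R=I$, equations (\ref{dQ}) and (\ref{dx}) give
\[
\pa_kQ=\Res\bigl[\la^{k-1}Uq_tU^*R\bigr],\qquad
\pa_kx=\Res\bigl[R(\la^{k-1}Ue+\pa_kQ^*\,y_+)\bigr].
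\]
Using $\la R=I+RL$, we get $\pa_{k+1}Q=(\pa_kQ)L$, and then $\pa_{k+1}x=L\,\pa_kx$. So the affinor of the pencil has the form of Theorem \ref{bkm} in the coordinates $\tau$. Its characteristic polynomial on the $\tau^1$-axis is $\chi_t$. An analytic solution of (\ref{comp}) is determined by its values on this axis, so the two operators coincide.
\end{proof}

\section{Nonlinear superposition of compatible flat metrics}\label{s5}

In this section and the next, pencils are only assumed to be $C^\infty$. Divide the spectrum of $L_0$ into $r$ groups, each consisting of one real eigenvalue or one conjugate pair. Take $D=D_1\cup\dots\cup D_r$, where $D_j$ is a small disc, or a pair of conjugate discs, around the $j$th group. Put $C_j=\pa D_j$. For self-adjoint $L$ close to $L_0$, the spectral projectors
\[
P_j(L)=\frac1{2\pi i}\oint_{C_j}R\,d\la
\]
are real and self-adjoint, and $R(I-P_j)$ is holomorphic near $\overline{D_j}$.

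\begin{Def}
A $j$-leaf is a germ at $0$ of a submanifold $\Sigma\subset V$ with a map $q:\Sigma\to\End V$ that solves (\ref{E}) together with the inclusion $\Sigma\to V$ and satisfies
\[
T\Sigma=\im P_j(\ell),\qquad dq=dq\,P_j(\ell),\qquad\text{where }\ell=q+q^* .
\]
\end{Def}

\begin{teo}\label{t3}
Let $L_0$ be an arbitrary self-adjoint operator. For every smooth pencil, the distribution $\im P_j(L)$ is integrable, and its integral manifold $\Sigma_j$ through $0$, with $q_j=Q|_{\Sigma_j}$, is a $j$-leaf. Conversely, any $j$-leaves $(\Sigma_j,q_j)$, $j=1,\dots,r$, chosen independently of each other, come from exactly one smooth pencil. This pencil is given by (\ref{int}), (\ref{sol}) with
\begin{equation}\label{subst3}
\tau=(s_1,\dots,s_r)\in\Sigma_1\times\dots\times\Sigma_r,\qquad
J|_{C_j}=w_j(s_j,\la),\quad F|_{C_j}=v_j(s_j,\la),
\end{equation}
where $w_j$, $v_j$ are the wave functions of the $j$th leaf.
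\end{teo}

The integrability is a case of the splitting theorem of \cite{BKM1}, and we include a short proof. Unlike the affinor, the metrics do not split into a direct product. They are recovered by means of the following lemma.

\begin{lem}\label{l5}
Let $(Q,x)$ solve (\ref{E}). Let points $a$ and $b$ be joined by a path near $o$ along which $dQ\,P_j=0$ and $P_j\,dx=0$. Then $W(a)^{-1}W(b)$ and $R(a)W(a)^{-1}(p(b)-p(a))$ extend holomorphically to $D_j$.
\end{lem}

\begin{proof}
Along the path, $dQ\,R$, its adjoint $R\,dQ^*$, and $R\,dx$ are holomorphic near $\overline{D_j}$. As a function of $b$, the first expression solves $dZ=Z\,dQ\,R$ with $Z(a)=I$. By (\ref{iso}), the second equals $W(a)^*(\la-L_0)^{-1}(p(b)-p(a))$. As a function of $a$, it therefore solves $dz=R\,dQ^*z-R\,dx$ with $z(b)=0$. Both are linear ordinary differential equations with coefficients holomorphic in $\la$.
\end{proof}

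\begin{proof}[Proof of Theorem \ref{t3}]
Given a pencil, let $X$ and $Y$ be vector fields in $\ker P_j$. Then
\[
P_j\pa_XY=-(\pa_XP_j)Y=-\frac1{2\pi i}\oint_{C_j}R\,(\pa_XQ+\pa_XQ^*)RY\,d\la .
\]
The term $R(\pa_XQ^*)RY=H_{RY}RX$ is holomorphic in $D_j$ and contributes nothing. The other term is symmetric in $X$ and $Y$ by (\ref{E}). Hence $P_j[X,Y]=0$. So $\ker P_j$ is integrable, and so is $\im P_j=\bigcap_{k\ne j}\ker P_k$. Integrating (\ref{mod}) over $C_j$ gives
\begin{equation}\label{proj}
(\pa_XQ)P_j=\pa_{P_jX}Q .
\end{equation}
It follows that $(\Sigma_j,q_j)$ is a $j$-leaf.

Now let arbitrary leaves be given, and define $J$ and $F$ by (\ref{subst3}). On $C_j$ we have $G=\la-\ell_j(s_j)$, $\alpha=dq_j$ and $\beta=ds_j$, so Lemma \ref{l3} applies. It gives $dx|_o=\sum P_j(L_0)\,ds_j=\sum ds_j$, which is an isomorphism onto $V$. We thus obtain a pencil.

To find its leaves, take $\tau$ with $s_k=0$ for all $k\ne j$. Apply Lemma \ref{l4} with $\widetilde W=w_j(s_j)$ and $\widetilde p=v_j(s_j)$. Its conditions are trivial on $C_j$. On $C_k$ with $k\neq j$ we have $J=I=w_j(0)$ and $F=0=v_j(0)$. There the conditions follow from Lemma \ref{l5}, used for the index $k$ and a path in $\Sigma_j$ from $a=s_j$ to $b=0$. Hence $x=s_j$ and $Q=q_j(s_j)$, and the pencil has the prescribed leaves.

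Finally, take any pencil with these leaves. Its wave functions restrict to $w_j$ and $v_j$ on $\Sigma_j$. The foliation tangent to $\ker P_j$ is transversal to $\Sigma_j$ and has complementary dimension. So a point $a$ near $0$ is joined to a point $s_j\in\Sigma_j$ by a short path tangent to $\ker P_j$. By (\ref{proj}), Lemma \ref{l5} applies to this path for each $j$. Lemma \ref{l4} then shows that, at $\tau=(s_1,\dots,s_r)$, formulas (\ref{sol}) return the point $a$ and the value $Q(a)$. The pencil therefore coincides with the one just constructed.
\end{proof}

\section{Compatible flat Riemannian metrics}

Suppose now that $V$ is the direct sum of eigenspaces $V_1,\dots,V_r$ of $L_0$, with distinct real eigenvalues $c_1,\dots,c_r$, and that $\eta$ is definite on each $V_j$. This holds whenever $g_2$ is Riemannian. It also holds, in any signature, for nonsingular pairs with real eigenvalues.

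We say that a pencil has \emph{constant multiplicities} if $L$ has exactly $r$ distinct eigenvalues at all points near $0$. The number of distinct eigenvalues of any pair is locally constant on an open dense set.

Let $\Sigma$ be a submanifold through $0$ with $T_0\Sigma=V_j$, and let $B$ be its second fundamental form. If the normal bundle is flat, let $\Lambda$ be the parallel field of operators in this bundle that equals $L_0$ on $V_j^\perp$ at the origin.

\begin{teo}\label{t4}
Smooth pencils with constant multiplicities correspond bijectively to collections of germs $(\Sigma_j,f_j)$, $j=1,\dots,r$, of the following kind. Each $\Sigma_j$ is a submanifold through $0$ with $T_0\Sigma_j=V_j$, and $f_j$ is a function on it with $f_j(0)=c_j$.
\begin{itemize}
\item[{\rm(1)}] If $\dim V_j=1$, the curve $\Sigma_j$ and the function $f_j$ are otherwise arbitrary.
\item[{\rm(2)}] If $\dim V_j\ge2$, then $f_j\equiv c_j$, the normal bundle of $\Sigma_j$ is flat, and
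\begin{equation}\label{gauss}
\langle(\Lambda-c_j)B(X,Z),B(Y,T)\rangle=\langle(\Lambda-c_j)B(Y,Z),B(X,T)\rangle
\end{equation}
for all tangent vectors $X,Y,Z,T$.
\end{itemize}
Here $\Sigma_j$ is the integral manifold of the $j$th eigendistribution, and $f_j$ is the eigenvalue on it. The pencil is recovered by (\ref{dq}) below and Theorem \ref{t3}.
\end{teo}

In the nonsingular case the data are $N$ curves and $N$ functions on them. This agrees with the count of $N^2$ functions in \cite{DLZ}, and shows that (\ref{int}) gives the general smooth solution of the problem of \cite{M1}. For surfaces, (\ref{gauss}) is an orthogonality relation between principal curvatures, of the type that defines the O surfaces of \cite{SK}.

\begin{proof}
By (\ref{UGU}), the eigenvalues of $L$ in $D_j$ are those of $\ell_j(s_j)$. A self-adjoint operator with a single eigenvalue on a definite space is scalar. So the multiplicities are constant if and only if, on every leaf, $\ell$ acts on the tangent space as a scalar $f$. It remains to describe such leaves.

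Let $P$ be the orthogonal projector onto $T\Sigma$, and put $P'=I-P$ and $\theta=P'\,dP\,P$. Then $\theta(X)Y=B(X,Y)$ and $dP=\theta+\theta^*$. Writing $\ell=fP+\Lambda$ with $\Lambda=P'\Lambda P'$, we have
\begin{equation}\label{dl}
d\ell=df\,P+(f-\Lambda)\theta+\theta^*(f-\Lambda)+P'\,d\Lambda\,P' .
\end{equation}
On a leaf, $d\ell=dq+dq^*$ and $dq=dq\,P$. Comparing blocks, we find that $\Lambda$ is parallel, that $P'dq=(f-\Lambda)\theta$, and that $P\,dq+(P\,dq)^*=df\,P$.

Since $dq\,R=dq/(\la-f)$, system (\ref{E}) reduces to two conditions. The first is that $(\pa_Xq)Y$ be symmetric in the tangent vectors $X,Y$. The second is that the self-adjoint operators $h_a:X\mapsto(\pa_Xq^*)a$ on $T\Sigma$, $a\in V$, commute. The first condition gives, with $b=\operatorname{grad}f$,
\[
2P(\pa_Xq)Y=\langle b,X\rangle Y+\langle b,Y\rangle X-\langle X,Y\rangle b .
\]
Thus $2h_a=a\otimes b+b\otimes a-\langle a,b\rangle I$ for tangent $a$. If $\dim\Sigma\ge2$ and $b\ne0$, take a nonzero tangent vector $a\perp b$. Then
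\[
2[h_b,h_a]=\langle b,b\rangle(b\otimes a-a\otimes b)\ne0,
\]
a contradiction. So $f$ is constant if $\dim\Sigma\ge2$. In every dimension we obtain
\begin{equation}\label{dq}
dq=(f-\Lambda)\theta+\tfrac12\,df\,P .
\end{equation}

Let $\dim\Sigma\ge2$, so that $f=c_j$. Now $h_a=0$ for tangent $a$, while for normal $a$ the operator $h_a$ is the shape operator of $(c_j-\Lambda)a$. Since $c_j-\Lambda$ is invertible on normal vectors, the $h_a$ commute exactly when the normal bundle is flat, that is, when $\theta\wedge\theta^*=0$. The right-hand side of (\ref{dq}) equals $(c_j-\ell)\,dP$. By (\ref{dl}), its exterior differential is
\[
-(c_j-\Lambda)\,\theta\wedge\theta^*-\theta^*(c_j-\Lambda)\wedge\theta .
\]
For a flat normal bundle, this vanishes exactly when (\ref{gauss}) holds. So conditions (1) and (2) are necessary, and $(\Sigma,f)$ determines $q$.

Conversely, let $(\Sigma,f)$ satisfy (1) or (2). Define $\Lambda$ by parallel transport and put $\ell=fP+\Lambda$. The right-hand side of (\ref{dq}) is closed, so it defines $q$ with $q(0)=L_0/2$. By (\ref{dl}), $q+q^*=\ell$. The eigenvalues of $\Lambda$ on normal vectors are the $c_k$ with $k\ne j$, so $P=P_j(\ell)$. The two conditions that make up (\ref{E}) hold by the computations above. Hence $(\Sigma,q)$ is a $j$-leaf.
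\end{proof}

It is natural to ask whether all flat pencils can be described by functions of one variable, as the regular ones are. For $N\ge4$ the answer is negative, even for Riemannian $g_2$ and constant eigenvalues.

\begin{prop}\label{p1}
Let $m\ge2$, $k\ge1$ and $N\ge m+2k$. Let $\Sigma$ be any germ of an $m$-dimensional submanifold with flat normal bundle in the Euclidean space $\R^{m+k}\subset\R^N$. Then there is a flat pencil, with $g_2$ the Euclidean metric of $\R^N$, such that $0$ is an eigenvalue of multiplicity $m$, all other eigenvalues are simple and constant, and $\Sigma$ is an integral manifold of $\ker L$. The pencil is analytic if $\Sigma$ is.
\end{prop}

\begin{proof}
Let $n_1,\dots,n_k$ be a parallel orthonormal normal frame of $\Sigma$ in $\R^{m+k}$, with shape operators $A_1,\dots,A_k$. These operators commute. Write the points of $\R^{m+k}$ near $\Sigma$ as $s+\sum\rho^\nu n_\nu(s)$ with $s\in\Sigma$. Then $\operatorname{grad}\rho^\nu=n_\nu(s)$. The Hessian of $\rho^\nu$ vanishes on the normal space, and equals $-A_\nu(I-\sum\rho^\kappa A_\kappa)^{-1}$ on $T_s\Sigma$.

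Write $\R^N=\R^{m+k}\oplus\R^k\oplus\R^{N-m-2k}$, and regard $\rho^\nu$ as functions on $\R^N$. Let $e_1,\dots,e_k$ be an orthonormal basis of the second summand. Let $L'$ be a constant symmetric operator on the third summand with eigenvalues $k+1,k+2,\dots$, extended by zero. Put
\[
h=\sum_{\nu=1}^k\nu\,\rho^\nu e_\nu+\tfrac12L'x,\qquad\text{so that}\qquad
L=\sum_{\nu=1}^k\nu\,(e_\nu\otimes n_\nu+n_\nu\otimes e_\nu)+L' .
\]
The kernel of $L$ is $T_s\Sigma$, and the other eigenvalues are $\pm1,\dots,\pm k$ and $k+1,k+2,\dots$. The $H_a$ are linear combinations of the Hessians of the $\rho^\nu$. They commute with each other, and $LH_a=H_aL=0$. Theorem \ref{dub} now applies.
\end{proof}

For $k=1$, the submanifold $\Sigma$ is the graph of an arbitrary function of $m$ variables, and the $n$-jet of $L$ determines the $(n+1)$-jet of this function. The number of independent Taylor coefficients of order at most $n$ in these pencils therefore grows at least like $n^m$. Finitely many functions of fewer variables supply only $O(n^{m-1})$ coefficients. Changes of coordinates do not affect this count, since the isometry group of $g_2$ is finite-dimensional. Thus, for every $2\le m\le N-2$, the number $m$ of independent variables in Theorem \ref{t2} cannot be lowered in general.

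\end{document}
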